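\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,bm}
\usepackage{a4wide}

\title[Danzer's Problem for Quasicrystals]{The Danzer Problem for Mathematical Quasicrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\dens}{\overline{D}}
\newcommand{\prop}{\overline{\delta}}
\newcommand{\vol}{\operatorname{vol}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
A Danzer set in $\R^n$ is a set meeting every convex body of volume one. It is not known whether such a set can have finite density. Nor is it known whether a set of finite density can satisfy the weaker requirement of being an optimal forest, that is, of coming $\epsilon$--close to every segment of length $C\epsilon^{-(n-1)}$.

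The point sets used to model quasicrystals are natural candidates. Solomon and Weiss showed, by means of Ratner's theorems, that a finite union of cut--and--project sets is never a Danzer set. Their argument is not effective, and it concerns the second question only in the plane.

This paper answers both questions in the negative, in every dimension, for all sets which can be approximated in density by finite unions of almost periodic sets and of cut--and--project sets. The proof is elementary, and in the case of a finite union of cut--and--project sets it shows that both properties fail by a power. Self--similar Delone sets with a real inflation factor are excluded as well. So are, as far as the Danzer property is concerned, all Delone sets of finite type and of rank at most $n^2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a dimension $n\ge 2$ and write $d=n-1$. The \emph{upper density} of a set of points $X\subset\R^n$ is
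$$\dens(X)\;=\;\limsup_{T\to\infty}\;\frac{\#\left(X\cap[-T,T]^n\right)}{(2T)^n}\cdotp$$
Call $X$ a \emph{Danzer set} if it meets every convex body of volume one. Given $\epsilon>0$, the \emph{visibility} $\V_X(\epsilon)\in[0,\infty]$ is the supremum of the lengths of the line segments lying at distance at least $\epsilon$ from $X$. When $\dens(X)<\infty$, a volume count gives $\V_X(\epsilon)\gg\epsilon^{-d}$ as $\epsilon\to0$. We say that $X$ is an \emph{optimal forest} if
\begin{equation}\label{optimal}
\V_X(\epsilon)\;\ll\;\epsilon^{-d}\qquad\textrm{as }\;\epsilon\to 0.
\end{equation}

Danzer asked in 1965 whether there is a Danzer set of finite density. The same question for optimal forests is the main problem of the theory of dense forests~\cite[\S 3.1]{survey}. Every Danzer set is an optimal forest. The converse holds up to a dilation in the plane, but when $n\ge3$, condition~\eqref{optimal} only involves convex bodies with $d$ short sides of equal length. It is then harder to disprove than the Danzer property.

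Negative results are available for a few structured families. Bambah and Woods~\cite{BW} proved that no finite union of grids (translated lattices) is a Danzer set. Solomon and Weiss~\cite{SW} extended this to finite unions of \emph{cut--and--project sets}. These are the sets
\begin{equation}\label{cap}
\left\{\pi(\bm{g})\;:\;\bm{g}\in\mathcal{G},\;\;\pi_*(\bm{g})\in W\right\},
\end{equation}
where $\mathcal{G}$ is a grid in $\R^n\times\R^m$, where $\pi$ and $\pi_*$ are the projections onto the two factors, and where $W\subset\R^m$ is bounded. The integer $m\ge0$ is the \emph{internal dimension}. Their proof goes through Ratner's theorems and gives no estimate for the size of the holes. They also ruled out the sets obtained by marking the tiles of a polygonal substitution tiling.

Adiceam, Solomon and Weiss~\cite{ASW} later showed that a single cut--and--project set has infinite visibility for small $\epsilon$. Unions behave very differently: by the same paper, for every $\gamma>0$ there is a finite union of lattices with visibility $\ll\epsilon^{-d-\gamma}$. The difficulty is thus to find a hole common to several sets which have nothing to do with each other.

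We consider a class of sets defined without reference to a lattice. Given $\eta>0$, the set of \emph{$\eta$--almost periods} of $Y\subset\R^n$ is
$$\mathcal{P}_\eta(Y)\;=\;\left\{\bm{v}\in\R^n\;:\;\dens\left(Y\triangle(Y+\bm{v})\right)\le\eta\right\}.$$
Say that $Y$ is \emph{almost periodic} if $\dens(Y)<\infty$ and if $\mathcal{P}_\eta(Y)$ is relatively dense for every $\eta>0$. This notion comes from diffraction theory~\cite{BM}. It requires no uniform discreteness, and it is not captured by finite unions of sets of the form~\eqref{cap}. For instance, $\bigcup_{j\ge1}\left(2^j\Z^n+\bm{t}_j\right)$ is almost periodic whenever $\bm{t}_j\in[2^{j-2},2^{j-1}]^n$, and it lies in no finitely generated group if the vectors $\bm{t}_j$ are rationally independent.

The holes we construct are translates of the \emph{boxes}
$$\B(\bm{\theta},L,\epsilon)\;=\;\left\{(x,\bm{y})\in\R\times\R^d\;:\;|x|\le L,\;\;\left\|\bm{y}-x\bm{\theta}\right\|_\infty\le\epsilon\right\},$$
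with \emph{slope} $\bm{\theta}\in\R^d$, \emph{length} $L>0$ and \emph{width} $\epsilon>0$. Such a box has volume $2^nL\epsilon^d$. Our main result shows that nearly all translates of a well--chosen box are empty. In its statement, $\prop(E)$ denotes the upper proportion of space occupied by a measurable set $E$, namely $\limsup_{T\to\infty}\vol(E\cap[-T,T]^n)/(2T)^n$.

\begin{thm}\label{main}
Let $Y\subset\R^n$ be a finite union of sets, each of which is either almost periodic or a cut--and--project set. Let $V,\xi>0$. Then there exist boxes $\B$ of volume $V$, of slope $\left\|\bm{\theta}\right\|_\infty\le1$ and of arbitrarily small width such that $\prop\left(Y+\B\right)<\xi$.
\end{thm}

This places a constraint on arbitrary point sets. Given $X\subset\R^n$, let $\Delta(X)$ be the infimum of $\dens(X\backslash Y)$ over all the sets $Y$ allowed in Theorem~\ref{main}.

\begin{coro}\label{cor}
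A set $X\subset\R^n$ avoids a convex body of any prescribed volume $V<1/\Delta(X)$, and
$$\limsup_{\epsilon\to0}\;\epsilon^d\cdot\V_X(\epsilon)\;\ge\;\frac{1}{4^n\Delta(X)}\cdotp$$
In particular, if $\Delta(X)=0$, then $X$ is neither a Danzer set nor an optimal forest.
\end{coro}

Thus a Danzer set still has upper density at least one after any finite number of almost periodic sets have been removed from it. For cut--and--project sets, the method is quantitative.

\begin{thm}\label{power}
Let $Y\subset\R^n$ be a union of $k\ge1$ cut--and--project sets of internal dimension at most $m$, and set $\beta=2^k(d+m)$. Then:
\begin{enumerate}
\item[(a)] $\V_Y(\epsilon)\gg\epsilon^{-d-d/\beta}$ along a sequence of values of $\epsilon$ tending to zero;
\item[(b)] for $T$ large enough, every translate of $[0,T]^n$ contains a convex body of volume $\gg T^{1/(1+\beta)}$ which is disjoint from $Y$.
\end{enumerate}
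The implicit constants depend only on $Y$.
\end{thm}

The examples in~\cite{ASW} show that the gain in the exponent in (a) has to tend to zero as $k$ grows. We stress that the Danzer Problem for unrestricted point sets is not resolved here.

Section~\ref{sec:align} contains the geometric part of the argument. It places one vector from each of finitely many unrelated sets in a single box of very small volume (Proposition~\ref{align}).

Section~\ref{sec:overlap} applies this to almost periods. If a box contains many multiples of an almost period of $Y$, its translates by the points of $Y$ overlap heavily and therefore cover little. Theorem~\ref{main} and Corollary~\ref{cor} follow.

Section~\ref{sec:power} keeps track of the parameters in order to prove Theorem~\ref{power}.

Section~\ref{sec:beyond} deals with two families of quasicrystals which need not be almost periodic: self--similar Delone sets (Theorem~\ref{selfsim}) and Delone sets of finite type and small rank (Theorem~\ref{finitetype}).

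Section~\ref{sec:open} lists some questions left unanswered.\\

\paragraph{\textbf{Notation and background}} For positive quantities $a$ and $b$, we write $a\ll b$ or $b\gg a$ when $a/b$ is bounded above, and $a\asymp b$ when $a\ll b\ll a$. The Euclidean and sup norms are denoted by $\left\|\,.\,\right\|_2$ and $\left\|\,.\,\right\|_\infty$, and $B(\bm{z},R)$ is the closed Euclidean ball with centre $\bm{z}$ and radius $R$. A set is \emph{relatively dense} if it meets every ball of some fixed radius. It is a \emph{Delone set} if, in addition, the distances between its distinct points are bounded away from zero. We use the conventions $1/0=\infty$ and $1/\infty=0$.

Both $\dens$ and $\prop$ are finitely subadditive and invariant under translations. If $K$ is a convex body, integrating the function $\bm{z}\mapsto\#\left(Y\cap(\bm{z}+K)\right)$ over a large cube shows that for any $Q\ge1$,
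\begin{equation}\label{markov}
\prop\left(\left\{\bm{z}\in\R^n\;:\;\#\left(Y\cap(\bm{z}+K)\right)\ge Q\right\}\right)\;\le\;\frac{\vol(K)\cdot\dens(Y)}{Q}\cdotp
\end{equation}
A box $\B$ is convex and symmetric about the origin. In particular, $\bm{z}+\B$ meets $Y$ exactly when $\bm{z}\in Y+\B$.

Assume that $\bm{z}+\B(\bm{\theta},L,\epsilon)$ avoids $X$, where $\left\|\bm{\theta}\right\|_\infty\le1$ and $\epsilon\le L$. This translate contains the $\epsilon/2$--neighbourhood of the segment $\left\{\bm{z}+(t,t\bm{\theta})\,:\,|t|\le L/2\right\}$, so that
\begin{equation}\label{boxvis}
\V_X(\epsilon/2)\;\ge\;L.
\end{equation}

Minkowski's Convex Body Theorem will be used in the following form: a compact convex subset of $\R^N$, symmetric about the origin, contains a nonzero point of a lattice as soon as its volume is at least $2^N$ times the covolume of the lattice.

\section{Aligning Vectors taken from Unrelated Sets}\label{sec:align}

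Given $A\ge1$, say that a set $P\subset\R^n\backslash\{\bm{0}\}$ has the \emph{Minkowski property with constant $A$} if it meets every box $\B(\bm{\theta},L,\epsilon)$ such that $L\epsilon^d\ge A$. Blichfeldt's packing argument supplies such sets.

\begin{propo}[Differences of a relatively dense set]\label{blich}
If $S\subset\R^n$ is relatively dense, then $(S-S)\backslash\{\bm{0}\}$ has the Minkowski property.
\end{propo}

\begin{proof}
Assume that the box $\B=\B(\bm{\theta},L,\epsilon)$ contains no nonzero element of $S-S$. The sets $\bm{s}+\frac12\B$, where $\bm{s}\in S$, are then pairwise disjoint. Each has volume $L\epsilon^d$, whence $L\epsilon^d\cdot\dens(S)\le1$. As $\dens(S)>0$, any constant $A\ge1$ larger than $1/\dens(S)$ is suitable.
\end{proof}

The next statement passes from boxes of large volume to boxes of arbitrarily small volume, at the price of choosing the slope. Its proof adapts the induction by which Solan, Solomon and Weiss~\cite{SSW} gather many points of a Danzer set in a small ellipsoid. Here the induction is run on difference vectors rather than on points, and it is arranged so that the $d$ short sides remain equal.

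\begin{propo}[Simultaneous alignment]\label{align}
Let $P_1,\dots,P_k$ have the Minkowski property with constant $A\ge1$. Let $\sigma,\tau\in(0,1]$ satisfy $k\tau^n\le\sigma$, and set $t=\sigma/(4^dA)$. Then some box $\B(\bm{\theta},L,\epsilon)$ meets each of the sets $P_1,\dots,P_k$ and satisfies
\begin{equation}\label{alignconc}
L\epsilon^d=\sigma,\qquad\left\|\bm{\theta}\right\|_\infty\le1\qquad\textrm{and}\qquad\tau\cdot t^{(2^k-1)/d}\;\le\;\epsilon\;\le\;\tau.
\end{equation}
\end{propo}

\begin{proof}
For $0\le j\le k$, put $t_j=t^{2^{k-j}}$. Then $t_j\le4^{-d}$, and $t_{j+1}=\sqrt{t_j}$ when $j<k$. We construct nested boxes $\B_0\subset\dots\subset\B_k$, where $\B_j=\B(\bm{\theta}_j,L_j,\epsilon_j)$ meets $P_j$ when $j\ge1$, and where
\begin{equation}\label{volj}
L_j\epsilon_j^d\;=\;4^dAt_j.
\end{equation}
The first box is given by
$$\bm{\theta}_0=\bm{0},\qquad\epsilon_0=\tau\cdot t^{(2^k-1)/d}\qquad\textrm{and}\qquad L_0=\sigma\tau^{-d},$$
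which agrees with~\eqref{volj}. Assume that $\B_j$ has been defined for some $j<k$.\\

\paragraph{\emph{Step 1: finding a new vector.}} Let $M_j=\frac12t_j^{-1/(2d)}$, and note that $M_j\ge1$. By~\eqref{volj},
$$\left(M_j^dL_j\right)\cdot\left(M_j\epsilon_j\right)^d\;=\;A.$$
There is therefore a vector $\bm{v}=(x,\bm{y})\in P_{j+1}$ such that
\begin{equation}\label{newvec}
|x|\le M_j^dL_j\qquad\textrm{and}\qquad\left\|\bm{y}-x\bm{\theta}_j\right\|_\infty\le M_j\epsilon_j.
\end{equation}

\paragraph{\emph{Step 2: enlarging the box.}} We define a box $\B(\bm{\theta}',L',\epsilon')$ containing both $\B_j$ and $\bm{v}$. If $|x|\le L_j$, take
$$\bm{\theta}'=\bm{\theta}_j,\qquad L'=L_j\qquad\textrm{and}\qquad\epsilon'=M_j\epsilon_j.$$
Otherwise, write $|x|=aL_j$, where $1<a\le M_j^d$, and turn the box towards $\bm{v}$ by taking
$$\bm{\theta}'=\frac{\bm{y}}{x},\qquad L'=aL_j\qquad\textrm{and}\qquad\epsilon'=\left(1+\frac{M_j}{a}\right)\epsilon_j.$$
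This box contains $\bm{v}$. It also contains $\B_j$, because $L_j\left\|\bm{\theta}'-\bm{\theta}_j\right\|_\infty\le M_j\epsilon_j/a$ by~\eqref{newvec}.

The factor $a(1+M_j/a)^d$ is at most $2^da$ when $a\ge M_j$, and at most $a(2M_j/a)^d$ when $a\le M_j$. It thus never exceeds $(2M_j)^d=t_j^{-1/2}$. Consequently, in both cases,
$$L'\left(\epsilon'\right)^d\;\le\;t_j^{-1/2}\cdot L_j\epsilon_j^d\;\underset{\eqref{volj}}{=}\;4^dAt_{j+1}.$$
Set $\bm{\theta}_{j+1}=\bm{\theta}'$ and $\epsilon_{j+1}=\epsilon'$, and let $L_{j+1}\ge L'$ be determined by~\eqref{volj}. This defines $\B_{j+1}$. Moreover,
\begin{equation}\label{growth}
L_{j+1}\ge L_j,\qquad\epsilon_j\le\epsilon_{j+1}\le2M_j\epsilon_j\qquad\textrm{and}\qquad\left\|\bm{\theta}_{j+1}-\bm{\theta}_j\right\|_\infty\le\frac{M_j\epsilon_j}{L_j}\cdotp
\end{equation}

\paragraph{\emph{Step 3: conclusion.}} The box $\B_k$ meets every $P_j$, and $L_k\epsilon_k^d=4^dAt=\sigma$. Since
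$$\prod_{j=0}^{k-1}2M_j\;=\;t^{-(2^k-1)/d},$$
the second relation in~\eqref{growth} shows that $\epsilon_0\le\epsilon_k\le\tau$ and that $M_j\epsilon_j\le\tau$ for all $j<k$. The other two relations then give $\left\|\bm{\theta}_k\right\|_\infty\le k\tau/L_0=k\tau^n/\sigma\le1$.
\end{proof}

\section{From Almost Periods to Empty Boxes}\label{sec:overlap}

By~\eqref{markov}, one always has $\prop(Y+\B)\le\vol(\B)\cdot\dens(Y)$. The two propositions below gain a factor $Q$ over this bound when $\B$ contains the $Q$--th multiple of a suitable vector.

\begin{propo}[Overlaps in an almost periodic set]\label{overlapap}
Let $Y$ be almost periodic and let $Q\ge1$ be an integer. The set $P=\mathcal{P}_{Q^{-2}}(Y)\backslash\{\bm{0}\}$ has the Minkowski property. Furthermore, if a box $\B$ contains $Q\bm{v}$ for some $\bm{v}\in P$, then
$$\prop(Y+\B)\;\le\;\left(1+2^n\dens(Y)\right)\frac{\vol(\B)}{Q}\cdotp$$
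\end{propo}

\begin{proof}
The difference of two $\eta$--almost periods is a $2\eta$--almost period. The first claim thus follows from Proposition~\ref{blich}.

Let $Y'$ be the set of points $\bm{p}\in Y$ such that $\bm{p}+j\bm{v}\in Y$ for all $0\le j<Q$. If $\bm{p}\in Y\backslash Y'$, the first point of this progression outside $Y$ belongs to $(Y+\bm{v})\backslash Y$. Hence $Y\backslash Y'$ is covered by fewer than $Q$ translates of $(Y+\bm{v})\backslash Y$, and $\dens(Y\backslash Y')\le1/Q$. From~\eqref{markov},
$$\prop\left((Y\backslash Y')+\B\right)\;\le\;\frac{\vol(\B)}{Q}\cdotp$$

Assume now that $\bm{z}+\B$ contains a point $\bm{p}\in Y'$. By convexity, $j\bm{v}\in\B$ for $0\le j<Q$. The set $\bm{z}+2\B$ therefore contains the $Q$ distinct points $\bm{p}+j\bm{v}$ of $Y$. A second use of~\eqref{markov} gives $\prop(Y'+\B)\le2^n\vol(\B)\cdot\dens(Y)/Q$, and it remains to add the two bounds.
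\end{proof}

For a cut--and--project set, the Minkowski constant is explicit and the estimate holds locally.

\begin{propo}[Overlaps in a cut--and--project set]\label{overlapcp}
Let $Y$ be the set~\eqref{cap}. There is a constant $C\ge1$ such that, for every large enough integer $Q$, one can find a set $P$ which has the Minkowski property with constant $CQ^m$ and for which the following holds. If a box $\B\subset[-R,R]^n$, where $R\ge1$, contains $Q\bm{v}$ for some $\bm{v}\in P$, then every translate $\mathcal{K}$ of $[0,R]^n$ satisfies
\begin{equation}\label{local}
\vol\left((Y+\B)\cap\mathcal{K}\right)\;\le\;C\,\frac{\vol(\B)}{Q}\,R^n.
\end{equation}
In particular, $\prop(Y+\B)\le C\vol(\B)/Q$.
\end{propo}

\begin{proof}
Let $\mathcal{L}$ be the lattice of which $\mathcal{G}$ is a translate, and define
$$P\;=\;\left\{\pi(\bm{w})\;:\;\bm{w}\in\mathcal{L}\backslash\{\bm{0}\},\;\;\left\|\pi_*(\bm{w})\right\|_\infty\le\frac1Q\right\}.$$
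As $\mathcal{L}$ is discrete, $\bm{0}\notin P$ when $Q$ is large. The body $\B(\bm{\theta},L,\epsilon)\times[-1/Q,1/Q]^m$ has volume $2^{n+m}L\epsilon^dQ^{-m}$. By Minkowski's Theorem, $P$ thus has the Minkowski property with constant $CQ^m$ whenever $C\ge1$ is at least the covolume of $\mathcal{L}$.

Let $\bm{v}=\pi(\bm{w})\in P$, with $\bm{w}$ as above, be such that $Q\bm{v}\in\B$. Put $W'=W+[-1,1]^m$ and
$$N(\bm{z})\;=\;\#\left(\mathcal{G}\cap\left((\bm{z}+2\B)\times W'\right)\right).$$
If $\bm{z}\in Y+\B$, there is a point $\bm{g}\in\mathcal{G}$ in $(\bm{z}+\B)\times W$. The points $\bm{g}+j\bm{w}$, where $0\le j<Q$, then show that $N(\bm{z})\ge Q$. Therefore,
\begin{align*}
Q\cdot\vol\left((Y+\B)\cap\mathcal{K}\right)\;&\le\;\int_{\mathcal{K}}N(\bm{z})\,\textrm{d}\bm{z}\\
&\le\;2^n\vol(\B)\cdot\#\left(\mathcal{G}\cap\left((\mathcal{K}+[-2R,2R]^n)\times W'\right)\right).
\end{align*}
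The last cardinality is $\ll R^n$, with a constant depending only on $\mathcal{G}$ and $W$. This proves~\eqref{local} after increasing $C$ if necessary. The final claim follows upon letting $R$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $Y=Y_1\cup\dots\cup Y_k$. By Propositions~\ref{overlapap} and~\ref{overlapcp}, there is a constant $C$ with the following property. For every large integer $Q$ and every index $i$, there exists a set $P_i$ with the Minkowski property such that
\begin{equation}\label{common}
\prop(Y_i+\B)\;\le\;C\,\frac{\vol(\B)}{Q}\qquad\textrm{whenever the box }\B\textrm{ meets }QP_i.
\end{equation}
Fix $Q$ so large that $kCV/Q<\xi$ and that $\sigma=V/(2Q)^n$ is at most one. Let $A$ be a Minkowski constant common to $P_1,\dots,P_k$.

For every small enough $\tau>0$, Proposition~\ref{align} provides a box $\B'$ which meets all the sets $P_i$, with volume $2^n\sigma$, slope $\left\|\bm{\theta}\right\|_\infty\le1$ and width at most $\tau$. The box $\B=Q\B'$ has the same slope, volume $V$ and width at most $Q\tau$. It meets all the sets $QP_i$, so that $\prop(Y+\B)\le kCV/Q<\xi$ by~\eqref{common}. Since $\tau$ is arbitrarily small and $Q$ is fixed, the theorem is proved.
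\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $0<V<1/\Delta(X)$. Choose a set $Y$ as in Theorem~\ref{main} for which $\xi=1-V\cdot\dens(X\backslash Y)$ is positive. The boxes $\B=\B(\bm{\theta},L,\epsilon)$ given by that theorem satisfy
$$\prop(X+\B)\;\le\;\prop(Y+\B)+\prop\left((X\backslash Y)+\B\right)\;\underset{\eqref{markov}}{<}\;\xi+V\cdot\dens(X\backslash Y)\;=\;1.$$
Some translate of $\B$ therefore avoids $X$, which is the first claim. Also, $L=2^{-n}V\epsilon^{-d}$ exceeds $\epsilon$ once $\epsilon$ is small, and then~\eqref{boxvis} yields
$$\left(\frac{\epsilon}{2}\right)^d\V_X\left(\frac{\epsilon}{2}\right)\;\ge\;\frac{V}{2^{n+d}}\;\ge\;\frac{V}{4^n}\cdotp$$
Let $\epsilon$ tend to zero, and then $V$ tend to $1/\Delta(X)$.
\end{proof}

\section{A Power Saving for Unions of Cut--and--Project Sets}\label{sec:power}

\begin{proof}[Proof of Theorem~\ref{power}]
Let $C$ be a constant for which Proposition~\ref{overlapcp} holds for each of the $k$ sets making up $Y$. Below, $Q$ is a large integer, and no implicit constant depends on it.\\

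\paragraph{\emph{Step 1: choosing the box.}} Apply Proposition~\ref{align} to the $k$ sets given by Proposition~\ref{overlapcp}, with the parameters
$$A=CQ^m,\qquad\sigma=\frac{1}{2^{n+1}kCQ^d}\qquad\textrm{and}\qquad\tau=\frac{1}{Q^2}\cdotp$$
The condition $k\tau^n\le\sigma$ holds for large $Q$, and $t\asymp Q^{-(d+m)}$. Let $\B=\B(\bm{\theta},L,\epsilon)$ be the dilate by the factor $Q$ of the resulting box. From~\eqref{alignconc},
\begin{equation}\label{volB}
\vol(\B)\;=\;2^nL\epsilon^d\;=\;(2Q)^n\sigma\;=\;\frac{Q}{2kC}
\end{equation}
and
\begin{equation}\label{widthB}
\frac1Q\;\ge\;\epsilon\;\gg\;Q^{-1-(2^k-1)(d+m)/d}\;\ge\;Q^{-\beta/d}.
\end{equation}
It follows that $\epsilon\le1\le L\ll Q^{1+\beta}$. As $\left\|\bm{\theta}\right\|_\infty\le1$, one also has $\B\subset[-2L,2L]^n$.\\

\paragraph{\emph{Step 2: finding an empty translate.}} Let $R\ge2L$ and let $\mathcal{K}$ be a translate of $[0,R]^n$. Adding the $k$ inequalities~\eqref{local} and using~\eqref{volB}, one sees that $Y+\B$ covers at most half of $\mathcal{K}$. There is thus a point $\bm{z}\in\mathcal{K}$ such that $\bm{z}+\B$ avoids $Y$.\\

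\paragraph{\emph{Step 3: conclusion.}} By the previous step,
$$\V_Y\left(\frac{\epsilon}{2}\right)\;\underset{\eqref{boxvis}}{\ge}\;L\;\underset{\eqref{volB}}{\gg}\;Q\epsilon^{-d}\;\underset{\eqref{widthB}}{\gg}\;\epsilon^{-d-d/\beta}.$$
Since $\epsilon\le1/Q$ tends to zero as $Q$ grows, this proves (a).

Consider now a translate of $[0,T]^n$, where $T$ is large. One can choose $Q\asymp T^{1/(1+\beta)}$ so that $8L\le T$, in which case $\B\subset[-T/4,T/4]^n$. Apply Step 2 to the concentric cube of side $R=T/2$. The empty body $\bm{z}+\B$ then lies in the given cube, and its volume is $\gg T^{1/(1+\beta)}$ by~\eqref{volB}. This proves (b).
\end{proof}

\section{Two Families beyond Almost Periodicity}\label{sec:beyond}

The first family arises from substitutions. Following Lagarias and Wang~\cite{LW}, consider Delone sets $Y_1,\dots,Y_r$ in $\R^n$, a real number $\rho>1$ and finite sets $D_{ij}\subset\R^n$ such that
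\begin{equation}\label{subst}
Y_i\;=\;\bigcup_{j=1}^r\;\bigcup_{\bm{a}\in D_{ij}}\left(\rho Y_j+\bm{a}\right)\qquad(1\le i\le r).
\end{equation}
Assume that these unions are disjoint, and that the matrix $M=\left(\#D_{ij}\right)$ is primitive, meaning that one of its powers has only positive entries. We then call $Y=Y_1\cup\dots\cup Y_r$ a \emph{self--similar set with inflation factor $\rho$}. No arithmetic assumption is made on $\rho$. In contrast with~\cite{SW}, no polygonal tiles are involved, so that the associated tiles may have fractal boundaries.

\begin{thm}\label{selfsim}
If $Y\subset\R^n$ is a self--similar set, then there exists $\gamma>0$ such that $\V_Y(\epsilon)\gg\epsilon^{-d-\gamma}$ for all small enough $\epsilon>0$. In particular, $Y$ is neither a Danzer set nor an optimal forest.
\end{thm}

The proof uses an exact overlap in a projection, a device familiar from the study of self--similar fractals (see, e.g.,~\cite{kenyon}).

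\begin{proof}
Iterating~\eqref{subst} $l$ times gives the same identity with $\rho^l$ in place of $\rho$ and with finite sets $D_{ij}^{(l)}$ in place of $D_{ij}$. These sets satisfy
\begin{equation}\label{compose}
D_{ij}^{(l+l')}\;=\;\bigcup_{h=1}^r\left(D_{ih}^{(l)}+\rho^lD_{hj}^{(l')}\right).
\end{equation}
Their elements have norm $\ll\rho^l$, and $\#D_{ij}^{(l)}=(M^l)_{ij}$ by disjointness.\\

\paragraph{\emph{Step 1: comparing $Y$ with the sets $D_{ij}^{(l)}$.}} A translate of $D_{ij}^{(l)}$ lies in the Delone set $Y_i$. Hence $(M^l)_{ij}\ll\rho^{nl}$, and the spectral radius of $M$ is at most $\rho^n$.

In the other direction, let $\bm{p}\in Y_j$ and $\bm{a}\in D_{ij}^{(l)}$. If $\rho^l\bm{p}+\bm{a}$ belongs to $B(\bm{0},\rho^l)$, then $\left\|\bm{p}\right\|_2\ll1$. Thus $Y\cap B(\bm{0},\rho^l)$ is covered by boundedly many translates of the sets $D_{ij}^{(l)}$, the bound being independent of $l$.\\

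\paragraph{\emph{Step 2: projecting along an overlap.}} As $Y$ is infinite, Step 1 shows that one of the sets $D_{ij}^{(l_0)}$ has two distinct elements for some $l_0\ge1$. Let $\bm{v}$ be their difference, and let $\mathfrak{p}$ be the orthogonal projection onto $\bm{v}^\perp$. The matrix $N=\big(\#\mathfrak{p}(D_{ij}^{(l_0)})\big)$ is entrywise at most the primitive matrix $M^{l_0}$, and is not equal to it. By the Perron--Frobenius Theorem~\cite[Theorem~1.1]{seneta}, its spectral radius is strictly smaller than that of $M^{l_0}$, hence than $\rho^{nl_0}$.

Since $\mathfrak{p}$ is linear, \eqref{compose} implies that $\#\mathfrak{p}(D_{ij}^{(sl_0)})\le(N^s)_{ij}$ for all $s\ge1$. In view of Step 1, there is therefore an exponent $\kappa\in(0,1)$ such that, for all $R\ge1$,
\begin{equation}\label{fewlines}
\#\mathfrak{p}\left(Y\cap B(\bm{0},R)\right)\;\ll\;R^{n-\kappa}.
\end{equation}

\paragraph{\emph{Step 3: conclusion.}} Set $R=c\,\epsilon^{-d/(1-\kappa)}$, where $c>0$ is a small constant, and take $\epsilon\le1$ so small that $R\ge2$. The $\epsilon$--neighbourhood in $\bm{v}^\perp$ of the set counted in~\eqref{fewlines} has $d$--dimensional volume $\ll R^{n-\kappa}\epsilon^d=c^{1-\kappa}R^d$. If $c$ is small enough, it thus misses a point $\bm{u}\in\bm{v}^\perp$ with $\left\|\bm{u}\right\|_2\le R/4$.

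The segment of length $R/2$ centred at $\bm{u}$ and parallel to $\bm{v}$ is then at distance at least $\epsilon$ from $Y\cap B(\bm{0},R)$. As it lies in $B(\bm{0},R/2)$, it is also at distance at least $\epsilon$ from the rest of $Y$. Hence $\V_Y(\epsilon)\ge R/2$, and one can take $\gamma=d\kappa/(1-\kappa)$.
\end{proof}

The second family is subject to local constraints only. A Delone set $Y$ is of \emph{finite type} if $Y-Y$ has finitely many points in every ball. After a translation, one may assume that $\bm{0}\in Y$. Lagarias~\cite[Theorems~2.1 and~2.2]{lagarias} proved that the group generated by $Y$ is then free of some finite rank $r\ge n$, called the \emph{rank} of $Y$. He also proved that the map $\phi:Y\to\Z^r$ giving the coordinates in a basis of this group is Lipschitz.

\begin{thm}\label{finitetype}
A Delone set in $\R^n$ of finite type and of rank $r\le n^2$ avoids convex bodies of arbitrarily large volume.
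\end{thm}

The limiting case $r=n^2$ matters in the plane. It covers the vertex set of every edge--to--edge tiling by the two Penrose rhombi, or by squares and equilateral triangles, however disordered the tiling may be.

\begin{proof}
Let $\Pi:\R^r\to\R^n$ be the linear surjection sending the standard basis to the chosen basis, so that $\Pi\phi(\bm{p})=\bm{p}$ for all $\bm{p}\in Y$. Fix $\xi\in(0,1)$. The implicit constants below do not depend on $\xi$.\\

\paragraph{\emph{Step 1: the map $\phi$ is nearly affine on some large balls.}} Extend each coordinate of $\phi$ to a Lipschitz function on $\R^n$. By the Arzel\`a--Ascoli Theorem, the maps $\bm{x}\mapsto\phi(T\bm{x})/T$ converge locally uniformly, along a sequence $T\to\infty$, to a Lipschitz map $\Phi$. By Rademacher's Theorem, $\Phi$ has a derivative $F$ at some point $\bm{x}_0$. Choose $s>0$ such that $\Phi$ differs from its affine approximation at $\bm{x}_0$ by at most $\xi s/2$ on $B(\bm{x}_0,s)$.

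Set $R=sT$ and $\bm{z}=T\bm{x}_0$. Scaling back, one obtains for arbitrarily large $R$ a vector $\bm{c}\in\R^r$ such that
\begin{equation}\label{flat}
\left\|\phi(\bm{p})-F\bm{p}-\bm{c}\right\|_2\;\le\;\xi R\qquad\textrm{for all }\;\bm{p}\in Y\cap B(\bm{z},R).
\end{equation}

\paragraph{\emph{Step 2: choosing a frequency.}} The image $E$ of the transpose $\Pi^T$ has dimension $n$. Apply Minkowski's Theorem to the product of a ball in $E$ and a ball in $E^\perp$. When $\xi R\ge1$, it yields a nonzero vector $\bm{w}\in\Z^r$ of the form $\bm{w}=\Pi^T\bm{\zeta}+\bm{e}$, where $\bm{e}\in E^\perp$, such that
\begin{equation}\label{freq}
\left\|\bm{e}\right\|_2\;\le\;\frac{1}{4\xi R}\qquad\textrm{and}\qquad\left\|\bm{\zeta}\right\|_2\;\ll\;(\xi R)^{(r-n)/n}\;\le\;(\xi R)^d.
\end{equation}
The last inequality is where the assumption $r\le n^2$ is used. Set $\bm{\zeta}'=\bm{\zeta}+F^T\bm{e}$. As $\left\|\bm{w}\right\|_2\ge1$, one has $1\ll\left\|\bm{\zeta}'\right\|_2\ll(\xi R)^d$ when $R$ is large.\\

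\paragraph{\emph{Step 3: conclusion.}} Let $f(\bm{x})=\bm{\zeta}'\cdot\bm{x}+\bm{e}\cdot\bm{c}$. For $\bm{p}\in Y\cap B(\bm{z},R)$,
$$\left|\bm{w}\cdot\phi(\bm{p})-f(\bm{p})\right|\;=\;\left|\bm{e}\cdot\left(\phi(\bm{p})-F\bm{p}-\bm{c}\right)\right|\;\underset{\eqref{flat}\&\eqref{freq}}{\le}\;\frac14,$$
so that $f(\bm{p})$ is within $1/4$ of an integer. Let $h\in\Z+\frac12$ be nearest to $f(\bm{z})$. The convex body
$$\left\{\bm{x}\in B(\bm{z},R)\;:\;\left|f(\bm{x})-h\right|\le\frac18\right\}$$
then avoids $Y$. It is cut from the ball by a slab of thickness $1/(4\left\|\bm{\zeta}'\right\|_2)$, both faces of which lie at bounded distance from $\bm{z}$. For large $R$, its volume is thus $\gg R^d/\left\|\bm{\zeta}'\right\|_2\gg\xi^{-d}$. Since $\xi$ is arbitrary, the proof is complete.
\end{proof}

\section{Some Open Problems}\label{sec:open}

Three questions mark the limits of the above arguments.\\

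\paragraph{\textbf{The Dependence on the Number of Sets}} For a union of $k$ grids, Theorem~\ref{power} raises the exponent $d$ by $2^{-k}$. In the constructions of~\cite{ASW}, the excess over $d$ decays only polynomially in $k$. It would be interesting to know which rate is the true one. The exponential loss comes from the square root taken at each step of Proposition~\ref{align}, and avoiding it seems to require aligning many vectors at once.\\

\paragraph{\textbf{Other Inflations}} The proof of Theorem~\ref{selfsim} relies on the inflation preserving the direction of an overlap. It does not apply to a similarity whose rotation has infinite order. A related question, posed in~\cite[\S 1.3]{survey}, asks whether a fin
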